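\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{fullpage}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An Elementary Proof of the Operator Algebra Watrous Theorem for Mixed Unitary Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kribs, Levick, Pereira and Rahaman \cite{KLPR} that a unital quantum channel fixing an operator algebra becomes mixed unitary when suitably averaged with the trace preserving conditional expectation onto that algebra. The proof handles one Kraus operator at a time, using the singular value decomposition and Birkhoff's theorem on doubly stochastic matrices. It involves no Haar integration, it yields Watrous' theorem instead of relying on it, and its constants are at least as good as the original ones. As an application of the method, we find the order of the best constant for every algebra. In Watrous' theorem on $M_d$, this order is $1/\log d$.
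\end{abstract}

\section{Introduction}

Unital quantum channels are the quantum counterparts of doubly stochastic matrices, and mixed unitary channels are the counterparts of averages of permutation matrices. Birkhoff's theorem \cite{Birkhoff} says that the two classical notions agree. The quantum notions differ in every dimension $d\geq 3$ (see \cite{LS,MW}), which raises the question of how much noise makes a unital channel mixed unitary. Watrous \cite{Watrous} showed that it is enough to average the channel, with weight $1/(d^2-1)$, against the completely depolarizing channel. Kribs, Levick, Pereira and Rahaman \cite{KLPR} extended this to channels that fix an operator algebra, with the conditional expectation onto the algebra as the noise. Their theorem is the main tool in the proof that all large powers of a unital channel are mixed unitary \cite{BD}.

Watrous' proof evaluates a fourth order Haar integral over the unitary group. The proof in \cite{KLPR} evaluates such an integral block by block over the unitary group of the commutant, using Watrous' computation on the diagonal blocks, and then cancels the unwanted terms with a second family of integrals. The integral method is developed further in \cite{BDS}. For the scalar algebra, related statements without a constant are found in \cite[Theorem~1]{MW} and \cite[Theorem~5.2]{GIKM}.

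In this paper, we deduce the theorem of \cite{KLPR} from the classical Birkhoff theorem. To each Kraus operator we attach three correction terms, whose total over all the Kraus operators is minus the conditional expectation. In singular value coordinates, the corrected map plus a multiple of the conditional expectation splits into two pieces. One is an average over diagonal sign matrices, and the other is given by a multiple of a doubly stochastic matrix. This splitting (Lemma~\ref{key}) is the new step, and all the averages in it are finite. As an application, we modify the first piece and obtain the optimal order of the constant.

Section~2 sets up notation and states the theorem. Section~3 contains the whole proof, including the explicit constants. Section~4 gives the application, and nothing before it depends on it.

\section{Background}

We first fix coordinates on the commutant, and then state the result to be proved.

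\subsection*{Preliminaries}

Let $M_d$ be the algebra of $d\times d$ complex matrices with the operator norm, and put $\ad_K(X)=KXK^*$. A {\it unital channel} is a map $\Phi=\sum_i \ad_{K_i}$ on $M_d$, given by finitely many {\it Kraus operators} $K_i$ with
\begin{equation}\label{kraus}
\sum_i K_i^*K_i=\sum_i K_iK_i^*=I .
\end{equation}
An {\it operator algebra} will be a unital $*$-subalgebra $\A\subseteq M_d$. In a suitable orthonormal basis, $\A$ and its commutant are
\[
\A=\bigoplus_{k=1}^r M_{m_k}\otimes I_{n_k},\qquad \A'=\bigoplus_{k=1}^r I_{m_k}\otimes M_{n_k}.
\]
We write $\cU(\A')$ for the unitary group of $\A'$, and set
\[
n=\max_k n_k,\qquad N=\sum_k n_k,\qquad D=\sum_k n_k^2 .
\]
Split $\{1,\dots,N\}$ into consecutive sets $J_1,\dots,J_r$ with $|J_k|=n_k$. Forgetting the multiplicities $m_k$ identifies $\A'$ with the {\it block diagonal} matrices in $M_N$. For $a,b\in J_k$, let $e_{ab}\in\A'$ correspond to the standard matrix unit. Let $\tr$ be the trace on $\A'$ that comes from $M_N$, so that $\tr(I)=N$.

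The trace preserving conditional expectation $\cE=\cE_\A$ onto $\A$ deletes the off-diagonal blocks of a matrix in $M_d$, and acts on the $k$th diagonal block by $Y\otimes Z\mapsto Y\otimes n_k^{-1}\mathrm{Tr}(Z)I_{n_k}$. Hence
\begin{equation}\label{condexp}
\cE=\sum_k \frac{1}{n_k}\sum_{a,b\in J_k}\ad_{e_{ab}},\qquad\text{and}\qquad \cE\circ\ad_V=\cE=\ad_V\circ\cE\quad\text{for } V\in\cU(\A').
\end{equation}

If a unital channel $\Phi$ {\it fixes} $\A$, meaning that $\Phi(A)=A$ for all $A\in\A$, then its Kraus operators lie in $\A'$. This standard fact \cite{Kribs} holds because, for $A\in\A$,
\[
\sum_i (K_iA-AK_i)(K_iA-AK_i)^*=\Phi(AA^*)-\Phi(A)A^*-A\Phi(A^*)+AA^*=0 .
\]

We use Birkhoff's theorem \cite{Birkhoff} in the following form: a square matrix with nonnegative entries, whose row and column sums all have the same value, is a nonnegative linear combination of permutation matrices.

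\subsection*{Formulation of the Theorem}

The following combines \cite[Theorem~4]{KLPR} with the explicit version at the end of Section~3 of that paper.

\begin{theorem}\label{main}
For every operator algebra $\A\subseteq M_d$ there is a $p\in(0,1)$ such that, for all unital channels $\Phi$ fixing $\A$, the map
\[
p\,\Phi+(1-p)\,\cE_\A
\]
is a convex combination of maps $\ad_U$ with $U\in\cU(\A')$. One can take $p=1/(n^2-1)$ if $r=1<n$, and $p=1/(2D-r)$ if $r>1$.
\end{theorem}

In \cite{KLPR} the last denominator is written as $D-\widehat r+\sum_{k:n_k>1}n_k^2$, where $\widehat r$ counts the $k$ with $n_k>1$. This equals $2D-r$. Watrous' theorem is the case $\A=\mathbb{C}I$, where $r=1$ and $n=N=d$.

\section{Proof of Main Result}

Let $\cC$ be the cone of nonnegative linear combinations of the maps $\ad_U$ with $U\in\cU(\A')$. It is stable under composition with these maps on either side. If
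\[
\Phi+(T-1)\,\cE\in\cC ,
\]
then evaluation at $I$ shows that the coefficients add up to $T$, so the conclusion of Theorem~\ref{main} holds for $\Phi$ with $p=1/T$. For a block diagonal real $N\times N$ matrix $Q=(q_{ab})$, we write
\[
\Lambda(Q)=\sum_k\sum_{a,b\in J_k}q_{ab}\,\ad_{e_{ab}} .
\]

We start from two known kinds of elements of $\cC$. The first is ordinary randomized rounding (compare \cite{CW} and \cite[Section~5]{KLPR}). The second is the usual passage from doubly stochastic matrices to mixed unitary channels (see for instance \cite{DS}).

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] If $S=\sum_a s_ae_{aa}$ with $0\le s_a\le 1$, and $W=\mathrm{diag}(1-s_a^2)$, then $\ad_S+\Lambda(W)\in\cC$.
\item[(ii)] If $Q$ is block diagonal with nonnegative entries, and its row and column sums all have the same value, then $\Lambda(Q)\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
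(i) Let $U=\sum_a\varepsilon_ae_{aa}$, where the $\varepsilon_a=\pm1$ are independent with means $s_a$. Then $\E(\varepsilon_a\varepsilon_b)$ is $s_as_b$ for $a\ne b$ and $1$ for $a=b$, so $\E\,\ad_U=\ad_S+\Lambda(W)$.

(ii) The permutation matrices that occur in a Birkhoff decomposition of $Q$ are block diagonal, so we may assume $Q$ is one of them. Then $P=\sum q_{ab}e_{ab}\in\cU(\A')$ and $\Lambda(Q)=\ad_P\circ\sum_b\ad_{e_{bb}}$. The last sum lies in $\cC$ by (i) with $S=0$.
\end{proof}

By (ii) and (\ref{condexp}) we have $\cE\in\cC$. So whenever a value of $T$ works, all larger values do too.

For $K\in\A'$, define
\[
\Gamma_K(X)=KXK^*-KK^*\,\cE(X)-\cE(K^*KX)+\cE(K^*K)\,\cE(X).
\]
If the $K_i$ are Kraus operators of a unital channel $\Phi$ fixing $\A$, then (\ref{kraus}) gives
\begin{equation}\label{sum}
\sum_i\Gamma_{K_i}=\Phi-\cE .
\end{equation}
It therefore suffices to treat a single operator.

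\begin{lemma}\label{key}
For every $K\in\A'$, we have $\Gamma_K+t\,\cE\in\cC$ with $t=n\|K\|^2$. If $r=1<n$, this also holds with $t=n\|K\|^2-\tr(K^*K)/n$.
\end{lemma}

\begin{proof}
Let $V\in\cU(\A')$. Since $V$ commutes with the values of $\cE$, we have $\Gamma_{VK}=\ad_V\circ\Gamma_K$. Since $\cE\circ\ad_V=\cE$, we have $\Gamma_{KV}=\Gamma_K\circ\ad_V$. So by (\ref{condexp}), the singular value decomposition in each block, and scaling, we may assume that $K=S=\sum_as_ae_{aa}$ with $s_a\geq0$ and $\|S\|=1$.

Put $\tau_k=n_k^{-1}\sum_{a\in J_k}s_a^2$, so that $\cE(S^2)$ is $\tau_k$ times the identity on the $k$th block. Substituting (\ref{condexp}) for $\cE(X)$ and $\cE(S^2X)$ gives
\begin{equation}\label{H}
\Gamma_S+t\,\cE=\ad_S+\Lambda(H),\qquad h_{ab}=\frac{t+\tau_k-s_a^2-s_b^2}{n_k}\quad(a,b\in J_k).
\end{equation}
The $a$th row and the $a$th column of $H$ both sum to $t-s_a^2$. Thus, with $W=\mathrm{diag}(1-s_a^2)$, every row and column of $Q=H-W$ sums to $t-1$, and
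\begin{equation}\label{split}
\Gamma_S+t\,\cE=\bigl(\ad_S+\Lambda(W)\bigr)+\Lambda(Q).
\end{equation}
By Lemma~\ref{basic}, it remains to check that $Q$ has nonnegative entries.

Here $t=n$, or $t=n-\tau_1$ in the second case. Either way, $t\ge1$ and $t+\tau_k\ge n_k$ for all $k$. A block of $Q$ with $n_k=1$ has the single entry $t-1\geq 0$. If $n_k\ge2$, then for distinct $a,b\in J_k$,
\[
n_kq_{ab}\ge n_k-2\ge0,\qquad n_kq_{aa}\ge n_k-2s_a^2-n_k(1-s_a^2)=(n_k-2)s_a^2\ge0 . \qedhere
\]
\end{proof}

Summing over the Kraus operators, with (\ref{sum}) and $\sum_i\tr(K_i^*K_i)=N$, we obtain the following.

\begin{corollary}\label{cor}
Let $\Phi=\sum_i\ad_{K_i}$ be a unital channel fixing $\A$. Then $\Phi+(T-1)\,\cE\in\cC$ for $T=n\sum_i\|K_i\|^2$. If $r=1<n$, this also holds for $T=n\sum_i\|K_i\|^2-1$.
\end{corollary}

Since $\sum_i\|K_i\|^2\le\sum_i\tr(K_i^*K_i)=N$, every $p\in(0,1/(nN)]$ works, and $p=1/(n^2-1)$ works if $r=1<n$. This proves all of Theorem~\ref{main} except the constant for $r>1$. For that we choose the Kraus operators more carefully, using the fourth moment estimate familiar from the noncommutative Grothendieck inequality \cite{Haagerup}. Random Kraus operators are also used to make $\sum_i\|K_i\|^2$ small in \cite{KK}, for a channel simulation problem.

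\begin{theorem}\label{explicit}
The conclusion of Theorem~\ref{main} holds for every $\A$ with $p=1/(n\sqrt{2N})$. If $r>1$, then $n\sqrt{2N}\le 2D-r$.
\end{theorem}

\begin{proof}
Let $G=\sum_iz_iK_i$, where the $z_i$ are independent, uniformly distributed fourth roots of unity. Then $\E\,\ad_G=\Phi$. So the values of $G$, scaled by the square roots of their probabilities, are Kraus operators for $\Phi$, and Corollary~\ref{cor} applies with $T=n\,\E\|G\|^2$. Now $\E(\bar z_iz_j\bar z_hz_l)$ is $1$ if $(i,h)=(j,l)$ or $(i,h)=(l,j)$, and is $0$ otherwise. By (\ref{kraus}),
\[
\E\bigl[(G^*G)^2\bigr]=\sum_{i,h}K_i^*K_iK_h^*K_h+\sum_{i,j}K_i^*K_jK_j^*K_i-\sum_i(K_i^*K_i)^2\le 2I .
\]
Hence $(\E\|G\|^2)^2\le\E\|G\|^4\le\E\,\tr\bigl[(G^*G)^2\bigr]\le2N$, which gives the first claim. If $r>1$ then $N\ge2$, and separating off a largest block yields
\[
2D-r=\sum_k(2n_k^2-1)\ge(2n^2-1)+(N-n)\ge n^2+\frac N2\ge n\sqrt{2N}. \qedhere
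\]
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
As $\|K_i\|\le1$, Corollary~\ref{cor} also gives $p=1/(nR)$ for a channel with $R$ Kraus operators. For the diagonal algebra $n=1$, and this is the rank bound for correlation matrices in \cite[Section~5]{KLPR}.
\end{remark}

\section{Application: The Best Constant is Logarithmic}

Let $p(\A)$ be the supremum of the $p\in(0,1)$ for which the conclusion of Theorem~\ref{main} holds. In this section we determine its order. Logarithms are natural.

\begin{theorem}\label{log}
There is an absolute constant $C$ such that, for every operator algebra $\A$ with $N\ge2$,
\[
\frac{1}{14\,(1+2\lceil\log 2N\rceil)}\le p(\A)\le\frac{C}{\log N}.
\]
\end{theorem}

For the diagonal algebra, this is a form of the known logarithmic order of the Grothendieck constant of the complete graph \cite{AMMN,CW}. The same order occurs in the simulation problem of \cite{KK}, where the extremal examples are Schur product channels, as they are here.

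\subsection*{Spreading Out the Error Term}

The factor $n$ in Lemma~\ref{key} appears because $W$ is concentrated on the diagonal. We remove it by using $3\times3$ rotations in place of most of the signs.

\begin{lemma}\label{spread}
For every $K\in\A'$, we have $\Gamma_K+14\|K\|^2\,\cE\in\cC$.
\end{lemma}

\begin{proof}
As before we may take $K=S$ diagonal with $s_a\ge 0$, now scaled so that $\|S\|=1/2$. Put $t=7/2$, so that $h_{ab}\ge3/n_k$ in (\ref{H}). By (\ref{split}) and Lemma~\ref{basic}(ii), it is enough to find a block diagonal $W$ such that $\ad_S+\Lambda(W)\in\cC$, the $a$th row and column of $W$ sum to $1-s_a^2$, and $w_{ab}\le3/n_k$ for $a,b\in J_k$.

Any $\sigma_1,\sigma_2,\sigma_3\in[0,1/2]$ form the diagonal of a $3\times3$ rotation matrix, a special case of a theorem of Horn \cite{Horn}. Indeed, with $\sigma=\sigma_1+\sigma_2+\sigma_3$, the numbers $x_0^2=(1+\sigma)/4$ and $x_j^2=(1+2\sigma_j-\sigma)/4$ are nonnegative and sum to $1$. The rotation given by the unit quaternion $(x_0,x_1,x_2,x_3)$ has diagonal entries $2(x_0^2+x_j^2)-1=\sigma_j$.

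Partition each $J_k$ uniformly at random into $\lfloor n_k/3\rfloor$ triples and at most two singletons. Form an orthogonal $N\times N$ matrix $(o_{ab})$ by placing a rotation with diagonal entries $s_a$ on each triple, and an independent sign with mean $s_a$ on each singleton $\{a\}$. Then $\E(o_{aa}o_{bb})=s_as_b$ for $a\ne b$. With further independent uniform fourth roots of unity $z_a$, let
\[
U=\sum_k\sum_{a,b\in J_k} z_a\bar z_b\,o_{ab}\,e_{ab}\in\cU(\A').
\]
Averaging over the $z_a$ removes every term $e_{ab}Xe_{b'a'}$ of $UXU^*$ except those with $(a,b)=(a',b')$, and those with $a=b$ and $a'=b'$. Therefore
\[
\E\,\ad_U=\ad_S+\Lambda(W),\qquad w_{ab}=\E(o_{ab}^2)-\delta_{ab}s_a^2 .
\]
The row and column sums are as required, by orthogonality. The entry $w_{aa}$ is at most the probability that $\{a\}$ is a singleton, which is at most $2/n_k$. For $a\ne b$, the entry $w_{ab}$ is at most the probability that $a$ and $b$ share a triple. This is $0$ if $n_k\le2$, and at most $2/(n_k-1)\le3/n_k$ otherwise.
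\end{proof}

We also need the matrix Khintchine inequality in the form \cite[Theorem~4.1]{Tropp}: for Hermitian $B_i\in M_\ell$ and independent uniform signs $\varepsilon_i$,
\[
\E\Bigl\|\sum_i\varepsilon_iB_i\Bigr\|^2\le(1+2\lceil\log\ell\rceil)\,\Bigl\|\sum_iB_i^2\Bigr\| .
\]

\begin{proof}[Proof of the lower bound in Theorem~\ref{log}]
Let $G=\sum_i\varepsilon_iK_i$, so that $\E\,\ad_G=\Phi$. By (\ref{sum}) and Lemma~\ref{spread}, we have $\Phi+(T-1)\,\cE\in\cC$ for $T=14\,\E\|G\|^2$. Regard the $K_i$ as elements of $M_N$ and put $B_i=\left(\begin{smallmatrix}0&K_i\\K_i^*&0\end{smallmatrix}\right)\in M_{2N}$. Then $\sum_iB_i^2=I$ and $\|\sum_i\varepsilon_iB_i\|=\|G\|$, so $\E\|G\|^2\le1+2\lceil\log2N\rceil$.
\end{proof}

\subsection*{Correlation Matrices and Schur Product Channels}

For the other direction we use the following theorem of Alon, Makarychev, Makarychev and Naor \cite{AMMN}. There is an absolute constant $c>0$ such that, for every $N\ge2$, there are a nonzero real symmetric $N\times N$ matrix $(\alpha_{ab})$ with zero diagonal, and unit vectors $v_1,\dots,v_N\in\mathbb{R}^N$, satisfying
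\[
\sum_{a,b}\alpha_{ab}\langle v_a,v_b\rangle\ge c\,\mu\log N,\qquad\text{where}\quad \mu=\max_{x\in\{\pm1\}^N}\sum_{a,b}\alpha_{ab}x_ax_b>0 .
\]

\begin{proof}[Proof of the upper bound in Theorem~\ref{log}]
The quadratic form above is affine in each coordinate, so $\mu$ is also its maximum on $[-1,1]^N$. Taking real and imaginary parts, we get $\sum\alpha_{ab}u_a\bar u_b\le2\mu$ for all complex $u_a$ with $|u_a|\le1$.

The operators $K_i=\sum_av_a(i)\,e_{aa}$ define a unital channel $\Phi$ that fixes $\A$. Suppose $p\Phi+(1-p)\cE=\E\,\ad_U$ for a random $U\in\cU(\A')$, and let $u_a$ be the diagonal entries of $U$ as an element of $M_N$. For $a\neq b$, choose a nonzero $X\in M_d$ with $X=e_{aa}Xe_{bb}$. Then
\[
\Phi(X)=\langle v_a,v_b\rangle X,\qquad\cE(X)=0,\qquad e_{aa}UXU^*e_{bb}=u_a\bar u_bX,
\]
so $p\langle v_a,v_b\rangle=\E(u_a\bar u_b)$. Multiplying by $\alpha_{ab}$ and summing gives $p\,c\,\mu\log N\le2\mu$. Thus we may take $C=2/c$.
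\end{proof}

\end{document}
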